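\documentclass[12pt]{article}
\usepackage[paper=a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\statement}[2]{\par\medskip\noindent\textbf{Statement #1.} {\itshape #2}\par\medskip}

\begin{document}
\title{Mechanics of quantum jumps that carry no signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum jump is treated as an arbitrary random change of the wave function accompanied by a record. Born's rule, the projection postulate and linearity are not assumed for any instrument. Unitary operations are taken to be freely available, and signalling between isolated laboratories to be impossible. It is shown that a single jump which alters the state of a distant system, however slightly, then forces Born's rule for every instrument with continuous response. Continuity can be dropped if some jump removes a component exactly, but not in general. The result is stable under small signals, with an error bound of optimal order. The linear integral wave equation with subsequent normalization follows as a consequence. For detectors made of grains with arbitrarily correlated random thresholds, all the laws that carry no signal are found.
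\end{abstract}

\head{1. Introduction}

Schr\"odinger's equation does not say which reading an instrument will show. A theory that attributes the reading to a physical jump has to supply two further rules, one for the state after the jump and one for its probability. Samarin~\cite{Sam} proposed to obtain both from an integral wave equation whose kernel is a path integral. The grains of a detector absorb energy at rates proportional to $|\psi|^2$. The first grain to pass its random threshold multiplies the amplitude inside it by a large factor, and normalization localizes the particle there. That discussion concerns one particle in a stationary state. The form of the equation is postulated, while Born's probabilities and agreement with relativity are asserted without a derivation.

The absence of signalling is known to restrict such laws. Gisin~\cite{Gis} and Simon, Bu\v zek and Gisin~\cite{SBG} deduced from it that ensembles evolve linearly, and Bassi, D\"urr and Hinrichs~\cite{BDH} used it to classify diffusive collapse equations. These arguments take the usual quantum probabilities as given. The derivations of the probabilities by Svetlichny, Zurek, Barnum and Nenashev~\cite{Sve,Zur,Bar,Nen} rely on sharp measurements, through projection or through perfect correlations. Masanes, Galley and M\"uller~\cite{MGM} assume instead that ensembles are described by finitely many parameters, a premise disputed by Kent~\cite{Ken2}.

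Two recent results are closest to ours. Cavendish~\cite{Cav} proves that the absence of signalling makes all probabilities quadratic in the wave function, provided that textbook spin measurements, with their textbook statistics, are available on a distant qubit. Fiorentino and Weigert~\cite{FW} derive a linear state update, provided that Born's rule holds and that local measurements reproduce the joint probabilities of product observables.

Thus some part of the quantum theory of measurement is normally used to obtain the rest. This is unsuitable for a theory like that of~\cite{Sam}, where every instrument obeys the new law and a finite amplification never produces a projection. The goal of this paper is to replace that input by the bare fact that a collapse occurs: in one state, with positive probability, some instrument changes the reduced state of a distant system. The change may be arbitrarily small and may obey any law. As in~\cite{MGM}, we keep Hilbert spaces, tensor products and all unitary operations. We derive Born's rule and its stability (Statements 1 and 2), the integral wave equation (Statement 3), and the admissible laws for threshold grains (Statement 4).

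\head{2. The principles of the description}

Systems have separable complex Hilbert spaces, which compose by the tensor product. The state of the whole is a unit vector up to a phase. A \emph{device} acts on a factor $\cH$. For every state $\Psi\in\cH\otimes\cE$, where $\cE$ describes everything else, it produces a random record $r$ in a standard Borel space $R$ and a random new state $\Phi\in\cH\otimes\cE$. The joint law of $(r,\Phi)$ may depend on $\Psi$ in any Borel measurable way. A theory is a collection of devices. We impose two principles.

\medskip\noindent
(I) \emph{Any state can be prepared, and its factors can be distributed among laboratories in any way. A laboratory can adjoin systems in pure states, apply any unitary operator to the systems it holds, and run any device. An experiment is a finite sequence of such steps. The law of each step is determined by the state left by the preceding one.}\footnote{Thus the internal variables of a device, such as thresholds, are drawn afresh for each run.}

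\medskip\noindent
(II) \emph{If two laboratories hold different factors, an experiment in the first does not change the statistics of the records of a later experiment in the second.}\footnote{Time is nonrelativistic and the jump is instantaneous, as in~\cite{Sam}. Theories in which the effect of a jump spreads along light cones~\cite{Ken1} need not satisfy (II).}
\medskip

Consider an event in the records of an experiment on $\cH$. Two states with the same reduced operator $\rho=\tr_{\cE}|\Psi\rangle\langle\Psi|$ differ, after auxiliary systems are adjoined, by a unitary operator acting outside $\cH$. By (II), the probability of the event is therefore a function $f(\rho)$.\footnote{This step is the envariance argument of~\cite{Zur,Bar}. The partial trace serves only as a mathematical invariant, with no statistical meaning attached to it.} We call $f$ a \emph{response}. It is a Borel function, because a purification can be chosen continuously in $\rho$. Continuity will always refer to the trace norm.

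We say that the theory \emph{collapses} if, for some $\Psi\in\mathcal A\otimes\mathcal B$, some device run on $\mathcal A$ changes the reduced operator of $\mathcal B$ with positive probability. In a theory without this property no device ever changes the Schmidt coefficients between its system and the rest, so no such entangled superposition is ever reduced.

Let the theory collapse. Testing the reduced operator on a countable dense set of vectors, we find a projector $X$ on $\mathcal B$ such that
\begin{equation}\label{eta}
p=\langle\Psi,X\Psi\rangle,\qquad \eta=\langle\Phi,X\Phi\rangle,\qquad \xi=\eta-p
\qquad\text{satisfy}\qquad v=\E\,\xi^2>0 .
\end{equation}
Here $|\xi|\le1$, and we do not assume $\E\,\xi=0$. We say that the theory \emph{cuts a tail} if the device, $\Psi$ and $X$ can be chosen with $p>0$ and $\Prob(\eta=0)>0$. A textbook spin measurement on a singlet is the special case where $p=1/2$ and $\eta$ is a fair bit.

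\head{3. Mathematical form of the outcome probabilities}

The main idea is that the one fluctuation \eqref{eta} can be copied to any segment of the state space of any system, at any scale.

Let $f$ be a response of $\cH$, let $\sigma_0,\sigma_1$ be density operators on $\cH$, and put
\[
\sigma_s=(1-s)\sigma_0+s\sigma_1,\qquad g(s)=f(\sigma_s),\qquad 0\le s\le 1 .
\]
Choose purifications $\chi_s\in\cH\otimes\cH$ of $\sigma_s$. For $a,b\in[0,1]$, the holder of $\mathcal B$ can adjoin $\cH\otimes\cH$ and perform, by a controlled unitary operator, the transformation
\begin{equation}\label{copy}
\phi\longmapsto(1-X)\phi\otimes\chi_a+X\phi\otimes\chi_b .
\end{equation}
Suppose that $X$ had mean value $y$ beforehand. Since $X(1-X)=0$, the reduced operator of the first copy of $\cH$ is now $\sigma_{a+(b-a)y}$. Let the experiment defining $f$ be performed on this copy. By (II), its statistics do not depend on whether the device on $\mathcal A$ was run first. Hence
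\begin{equation}\label{ns}
\E\, g\bigl(a+(b-a)\eta\bigr)=g\bigl(a+(b-a)p\bigr)\qquad\text{for all }a,b\in[0,1].
\end{equation}
Write $d(s)=\min(s,1-s)$. Taking $a=s-tp$ and $b=a+t$, we obtain
\begin{equation}\label{mean}
\E\, g(s+t\xi)=g(s),\qquad |t|\le d(s).
\end{equation}

Let $g_\delta$ be the convolution of $g$ with a smooth probability density supported in $[-\delta,\delta]$. It satisfies \eqref{mean} for $|t|<d(s)-\delta$. Differentiating twice at $t=0$ gives $v\,g_\delta''(s)=0$. Letting $\delta\to0$, we find that $g$ equals an affine function $\ell$ almost everywhere.

Now fix $s\in(0,1)$ and average \eqref{mean} over $t\in[-d(s),d(s)]$. For each nonzero value of $\xi$ the average of $g(s+t\xi)$ is $\ell(s)$. Therefore
\[
g(s)=\Prob(\xi=0)\,g(s)+\Prob(\xi\ne0)\,\ell(s),
\]
and $g=\ell$ at every point of $(0,1)$.

If $f$ is continuous, the equality extends to the end points. Suppose instead that $p>0$ and $\Prob(\eta=0)>0$. Equation \eqref{mean} gives $\ell'\,\E\,\xi=0$, so $\ell$ satisfies \eqref{ns}, and so does $g-\ell$. For $b=1/2$ and $a\in\{0,1\}$ this reads $(g-\ell)(a)\,\Prob(\eta=0)=0$. Again $g=\ell$ on $[0,1]$.

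In both cases $f$ is affine on all density operators and takes values in $[0,1]$. It therefore extends to a bounded linear functional on the trace class, and such a functional is given by a bounded operator. Thus we have proved the following.

\statement{1}{Let a theory satisfy (I) and (II) and collapse. Then every response of every system is affine in the interior of every segment of density operators. Every continuous response obeys Born's rule,
\begin{equation}\label{born}
f(\rho)=\tr(O\rho)\quad\text{for a fixed operator } 0\le O\le1 .
\end{equation}
If the theory cuts a tail, then \eqref{born} holds for all responses, with no assumption of continuity.}

Collapse cannot be omitted from the hypotheses. Let the only device print a bit with an arbitrary continuous probability $f(\rho)$ and leave the state unchanged. Then (I) and (II) hold.\footnote{Such readout devices are studied in~\cite{Ken1,Ken2}.}

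Cutting a tail cannot be omitted from the last assertion. Consider a theory with two devices on a qubit. One is an ordinary weak measurement with two invertible Kraus operators. The other reports whether $\tr(Y\rho)$ is exactly zero, for a fixed projector $Y$ of rank one, and leaves the state unchanged. This theory collapses and violates \eqref{born}. To check (II), fix the records of an experiment in the second laboratory. Their probability is $\|B\Psi\|^2$ times a factor $0$ or $1$, which depends only on which of finitely many vectors $B_i\Psi$ vanish. The operators $B,B_i$ are fixed and act in that laboratory. An experiment in the first laboratory replaces $\Psi$ by $M_a\Psi/\|M_a\Psi\|$ with probability $\|M_a\Psi\|^2$, where the $M_a$ are injective and $\sum_aM_a^\dagger M_a=1$. The factor is unchanged by injectivity, and $\sum_a\|BM_a\Psi\|^2=\|B\Psi\|^2$. So there is no signal.

\medskip
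We next allow the jump to carry a small signal. Assume (II) only for adjoining systems and for unitary operations in the first laboratory, so that responses are still defined. Let $\varepsilon$ be the supremum over $a,b$ of the absolute difference between the two sides of \eqref{ns}. It measures the largest signal obtainable in this way from one jump and one run of the experiment. Equation \eqref{mean} now holds with error at most $\varepsilon$. Below, $C$ denotes absolute constants.

Put $D_hg(s)=g(s+h)+g(s-h)-2g(s)$ and, for integers $k\geq2$,
\[
Q_k=\sup\{|D_hg(s)|:\ 0<s<1,\ 0\le h\le d(s)/k\},\qquad Q=Q_2<\infty .
\]
The identity $D_{kh}g(s)=\sum_{|i|<k}(k-|i|)D_hg(s+ih)$ gives
\begin{equation}\label{scale}
Q\le k^2Q_k ,
\end{equation}
because $kh\le d(s)/2$ implies $kh\le d(s+ih)$. Let $I_s=[s-d(s)/2,\,s+d(s)/2]$, and let $\ell_s$ be the affine function equal to $g$ at the ends of $I_s$. All second differences within $I_s$ are bounded by $Q$. Consequently\footnote{Reflecting the nearer end of $I_s$ in a point $x$ gives $2|(g-\ell_s)(x)|\le Q+\sup_{I_s}|g-\ell_s|$. Now take the supremum over $x$. This is a case of Whitney's inequality~\cite{Whi}.}
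\begin{equation}\label{whit}
|g-\ell_s|\le Q\quad\text{on }I_s .
\end{equation}

We bound $Q$ by building Gaussian averages out of many small copies of the jump. Fix $s$ and write $d=d(s)$. Let $\tilde g$ equal $g-\ell_s$ on $I_s$ and zero elsewhere. For $0<w\le\sqrt2\,d$ and $m\ge384$ put
\[
n=\lceil m/v\rceil,\qquad \theta=w\sqrt{3/(nv)},\qquad S_j=\theta\sum_{i\le j}U_i\xi_i .
\]
Here the $\xi_i$ are copies of $\xi$, the $U_i$ are uniform on $[-1,1]$, and all are independent. The variance of $S_n$ is $w^2$, and the steps are bounded by $\theta\le w\sqrt{3/m}\le d/8$.

By Lindeberg's theorem, $S_n/w$ tends to the standard normal law as $m\to\infty$, along any sequence of laws of $\xi$. The convergence also holds in total variation. Indeed, each step is symmetric and unimodal, and Wintner's theorem says that sums of independent variables of this kind are again symmetric and unimodal~\cite{DJ}. Their distribution functions are thus concave on $(0,\infty)$. Hence the densities converge away from zero, and Scheff\'e's lemma applies. So for each $\delta>0$ there is an $m$, depending only on $\delta$, for which the law of $S_n$ is within $\delta$ in total variation of the centred normal density $\varphi_w$ of variance $w^2$.

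Let $|x-s|\le d/4$. Stop the walk $x+S_j$ when $|S_j|>d/8$ or $j=n$. The stopped walk stays in $I_s$. Each step changes the expectation of $\tilde g$ by at most $\varepsilon$, by the approximate form of \eqref{mean} and the symmetry of the step. L\'evy's inequality for symmetric steps gives
\[
\Prob\Bigl(\max_{j\le n}|S_j|>d/8\Bigr)\le2\,\Prob(|S_n|>d/8)\le2\delta+4e^{-d^2/(128w^2)} .
\]
Since $|\tilde g|\le Q$, we obtain
\begin{equation}\label{gauss}
|\tilde g(x)-(\varphi_w*\tilde g)(x)|\le n\varepsilon+\bigl(6\delta+8e^{-d^2/(128w^2)}\bigr)Q .
\end{equation}

Take $k\ge4$, $h\le d/k$, $\delta=k^{-3}$ and $w=dk^{-1/4}$. Apply \eqref{gauss} at $x=s\pm h$ with width $w$, and at $x=s$ with width $w'=\sqrt{w^2+h^2}$. By Taylor's formula, both $\varphi_w(\cdot+h)+\varphi_w(\cdot-h)$ and $2\varphi_{w'}$ equal $2\varphi_w+h^2\varphi_w''$, up to a remainder of $L^1$ norm at most $Ch^4/w^4\le Ck^{-3}$. The exponential in \eqref{gauss} is at most $e^{-\sqrt k/256}\le Ck^{-3}$. Hence $Q_k\le4n\varepsilon+Ck^{-3}Q$, and \eqref{scale} gives
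\[
Q\le4k^2n\varepsilon+(C/k)\,Q .
\]
Fix $k$ so that $C/k\le1/2$. This fixes $m$, and $n\le(m+1)/v$. Therefore $Q\le C\varepsilon/v$.

It remains to join the intervals. Let $s_j=2^{-j-1}$. By \eqref{whit}, the affine function $\ell_{s_{j+1}}-\ell_{s_j}$ is bounded by $2Q$ on $[s_j/2,3s_j/4]$, and so by $10Q$ on $[0,3s_j/4]$. Summing gives $|g-\ell_{1/2}|\le(1+10j)Q$ on $I_{s_j}$. The same argument applies near $s=1$. Thus:

\statement{2}{There is an affine function $\ell$ such that, for every $0<\beta\le1/2$,
\begin{equation}\label{stab}
\sup_{\beta\le s\le1-\beta}|f(\sigma_s)-\ell(s)|\le C\,\frac{\varepsilon}{v}\,\log\frac1\beta .
\end{equation}
The constant $C$ does not depend on the system, the response, the segment or the law of the jump.}

The order of \eqref{stab} is optimal in $v$ and $\beta$ together. A weak measurement on a singlet gives $p=1/2$ and $\eta=1/2\pm\sqrt v$ with equal probabilities. Let $v\le1/8$ and $\beta<1/8$. Take a readout device with $g(s)=c\log(1+s/\beta)$, where $c>0$ is small enough that $g\le1$. Since $|b-a|\le a+b$, its signal satisfies $\varepsilon\le-\frac c2\log(1-4v)\le4cv$. On the other hand, $g(\beta)+g(1-\beta)-2g(1/2)\le c\log(8\beta)$. So every affine function differs from $g$ by at least $\frac{\varepsilon}{16v}\log\frac1{8\beta}$ at one of these three points.

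\head{4. The kernel of the jump and the normalization of the wave function}

We return to the exact principle (II) and determine the state after a jump. Suppose that all responses obey \eqref{born} and that one of them, $f$, has $f(\sigma_0)\ne f(\sigma_1)$.\footnote{If all responses are constant, no experiment reveals anything about the state.} Apply \eqref{copy} with $a=0$, $b=1$ and any projector $Z$ of any system, and then perform the experiment of $f$. On a system with reduced operator $\omega$, this test succeeds with probability
\begin{equation}\label{test}
f(\sigma_0)+\bigl(f(\sigma_1)-f(\sigma_0)\bigr)\tr(Z\omega).
\end{equation}
In particular, (II) implies that \emph{the mean reduced operator of a distant system is unchanged by any device}. This conclusion needs only one nonconstant affine response.

For a device on $\cH$, a state $\Psi\in\cH\otimes\cE$ and a Borel set $\Delta\subset R$, put
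\[
T_\Delta(\Psi)=\E\bigl[\,1_{r\in\Delta}\,|\Phi\rangle\langle\Phi|\,\bigr].
\]
Run the device, and then the test \eqref{test} with a projector $Z$ on $\cH\otimes\cE$. The probability that $r\in\Delta$ and the test succeeds is
\[
f(\sigma_0)\tr T_\Delta(\Psi)+\bigl(f(\sigma_1)-f(\sigma_0)\bigr)\tr\bigl(ZT_\Delta(\Psi)\bigr).
\]
This expression and $\tr T_\Delta(\Psi)$ are both responses of $\cH\otimes\cE$, so they are quadratic forms in $\Psi$. Projectors span a norm-dense set of operators. Hence for every bounded $Z$
\[
\tr\bigl(ZT_\Delta(\Psi)\bigr)=\langle\Psi,T^*_\Delta(Z)\Psi\rangle .
\]
The left side shows that $T_\Delta^*$ is linear, positive, normal and countably additive in $\Delta$.

For a projector $Y$ on $\cE$, conservation of the mean distant state says that $T_R^*(1\otimes Y)=1\otimes Y$. For $0\le B\le1$ on $\cH$ it follows that
\[
0\le T^*_\Delta(B\otimes Y)\le1\otimes Y,\qquad 0\le T^*_\Delta\bigl(B\otimes(1-Y)\bigr)\le1\otimes(1-Y).
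\]
Adding the two operators, we see that $T^*_\Delta(B\otimes1)$ commutes with every $1\otimes Y$. So it equals $\cI^*_\Delta(B)\otimes1$ for some map $\cI^*_\Delta$, and then $T^*_\Delta(B\otimes Y)=\cI^*_\Delta(B)\otimes Y$. The map $\cI^*_\Delta$ is determined by responses of $\cH$ alone, so it does not depend on $\cE$. Positivity of $T^*_\Delta$ for all $\cE$ makes it completely positive. Passing to the predual maps, we have
\begin{equation}\label{instr}
T_\Delta(\Psi)=(\cI_\Delta\otimes\mathrm{id})\bigl(|\Psi\rangle\langle\Psi|\bigr).
\end{equation}

Suppose finally that $\Phi=\Phi(r,\Psi)$ is determined by the initial state and the record, as it is for the grains of~\cite{Sam}.\footnote{The construction that follows is a form of the Radon--Nikodym derivative of an instrument~\cite{Hol}.} Take $\Omega=\sum_ic_i\,e_i\otimes e_i$, with an orthonormal basis $e_i$ of $\cH$ and all $c_i>0$. Let $\mu$ be the law of $r$ in the state $\Omega$. Choosing phases measurably, write $\Phi(r,\Omega)=\sum_ic_i\,k_i(r)\otimes e_i$. Comparison of coefficients in \eqref{instr} gives
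\[
\cI_\Delta\bigl(|e_i\rangle\langle e_j|\bigr)=\int_\Delta|k_i(r)\rangle\langle k_j(r)|\,\mu(dr).
\]
Since $\cI_R$ preserves the trace, $e_i\mapsto k_i$ defines a linear isometry $K:\cH\to L^2(\mu;\cH)$. Write $K_r\Psi$ for the value of $(K\otimes1)\Psi$ at $r$. By linearity and continuity, $T_\Delta(\Psi)=\int_\Delta|K_r\Psi\rangle\langle K_r\Psi|\,\mu(dr)$ for every $\Psi$ and $\Delta$. Comparing this with the definition of $T_\Delta$ identifies both the law of $r$ and the new state. Thus:

\statement{3}{Let a theory satisfy (I) and (II), collapse, and have a nonconstant response. Suppose that all its responses are continuous, or that it cuts a tail. Then every device obeys \eqref{instr} with a completely positive instrument $\cI$. If the record and the initial state determine the new state, then there are a measure $\mu$ and a linear kernel $K$, both independent of $\Psi$, such that
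\[
\Prob(dr)=\|K_r\Psi\|^2\,\mu(dr),\qquad \Phi=\frac{K_r\Psi}{\|K_r\Psi\|}\quad\text{almost surely.}
\]}

\head{5. The measuring process in grains with random thresholds}

Let $P_1,\dots,P_N$ be nonzero mutually orthogonal projectors on $\cH$, with $P_0=1-\sum_{j\geq1}P_j\ne0$. They may describe regions of the configuration space of any number of particles. Put $p_j=\tr(P_j\rho)$. When grain $j$ fires, it applies the operator
\[
A_j=1+(G_j-1)P_j,\qquad 1<G_j<\infty ,
\]
where $G_j$ is its gain.\footnote{In~\cite{Sam} the gain is $\exp(U_A\tau/\hbar)$, where the macroscopic energy $U_A$ acts for a short time $\tau$. It is obtained there by passing to imaginary time. In real time a real potential contributes only a phase, so we take the gain as part of the definition of the model.} The rest of the law consists of the following data:
\begin{itemize}
\item arbitrary continuous absorption rates $u_j(\rho)\ge0$;
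\item arbitrary bounded self-adjoint operators $W_j$, which damp the wave function before a jump;
\item thresholds $\Theta_j\in(0,\infty)$, each without atoms, with an arbitrary fixed joint law.
\end{itemize}
The function $F(q)=\Prob(\Theta_j>q_j\text{ for all }j)$ is then continuous.

For each run the experimenter chooses a self-adjoint Hamiltonian $H$, a duration $T$, and piecewise constant shutter functions $\kappa_j(t)\in\{0,1\}$. Let $V_t$ be the propagator generated by $-iH/\hbar-\frac12\sum_j\kappa_jW_j$. Before a jump the state is $V_t\Psi/\|V_t\Psi\|$. Call its reduced operator $\rho_t$. Grain $j$ accumulates the energy
\[
q_j(t;\rho)=\int_0^t\kappa_j(s)\,u_j(\rho_s)\,ds .
\]
The first grain to reach its threshold fires, with ties resolved by the index. The state is multiplied by $A_j$ and normalized, the pair $(j,t)$ is recorded, and the run ends. The mechanism of~\cite{Sam} corresponds to $u_j\propto p_j$ and $W_j=0$.

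We assume that each grain is \emph{sensitive}: with $H=0$ and only its own shutter open, its probability of firing depends on the state for some duration $T$. Suppose that these devices satisfy (II). We shall find all the data, using only runs with $H=0$.

\emph{The theory collapses.} Let $\Psi=\sum_ic_i\,e_i\otimes e_i$ with all $c_i>0$, so that $\rho$ is faithful. After an operator $M$ acts on $\cH$, the distant reduced operator has the matrix
\begin{equation}\label{dist}
c_ic_l\,\langle e_l,M^\dagger Me_i\rangle/\|M\Psi\|^2 .
\end{equation}
It is unchanged only if $M^\dagger M$ is scalar. Open shutter $j$ alone. If $W_j$ is not scalar, take $M=e^{-TW_j/2}$, which occurs with positive probability for small $T$. If $W_j$ is scalar, take $M=A_j$. It occurs with positive probability for some faithful $\rho$ and some $T$, by sensitivity and continuity.

\emph{The probability of no jump.} For a fixed schedule of the shutters this probability is $S(\rho)=F(q(T;\rho))$. It is continuous, and hence affine by Statement 1. By sensitivity, one such response is nonconstant and can serve as $f$ in \eqref{test}. The probability of no jump followed by a successful test is also continuous, and hence affine. So $S(\rho)\rho_T$ is affine in $\rho$. Since $V_T$ is invertible, so is $c(\rho)\rho$, where $c(\rho)=S(\rho)/\tr(V_T\rho V_T^\dagger)$. Two distinct density operators are linearly independent, and evaluation at their midpoint shows that $c$ is constant. Therefore
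\begin{equation}\label{surv}
F\bigl(q(T;\rho)\bigr)=c\,\tr(V_T\rho V_T^\dagger),
\end{equation}
where $c$ depends only on the schedule.

\emph{The absorption rate.} Open one shutter and omit its index. Now $F$ denotes the survival function of its threshold, and $L=-\log F$ is finite near zero. Equation \eqref{surv} becomes $F(q(t;\rho))=c(t)\tr(e^{-tW}\rho)$. By sensitivity, $W$ is not scalar and $u$ is not constant. Choose $\rho,\sigma$ with $0<u(\sigma)<u(\rho)$. As $t\to0$,
\[
L\bigl(q(t;\rho)\bigr)-L\bigl(q(t;\sigma)\bigr)=\bigl(\lambda+o(1)\bigr)\bigl(q(t;\rho)-q(t;\sigma)\bigr),
\qquad \lambda=\frac{\tr (W\rho)-\tr (W\sigma)}{u(\rho)-u(\sigma)} .
\]
The map $q(t;\rho)\mapsto q(t;\sigma)$ sends small $x>0$ to $(u(\sigma)/u(\rho)+o(1))x$, so its iterates decrease to zero. Summing the last equation along them gives $L(x)=(\lambda+o(1))x$.

The first order in $t$ of \eqref{surv} now shows that $\lambda u(\rho)-\tr(W\rho)$ is the same for all states. As $W$ is not scalar and $L\ge0$, we have $\lambda>0$. A scalar added to $W$ disappears on normalization, so we may take
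\begin{equation}\label{rate}
\lambda u(\rho)=\tr(W\rho).
\end{equation}
In particular $W\ge0$, and the probability of a jump by time $t$ is $t\tr(W\rho)+o(t)$.

\emph{The damping.} The mean distant state is conserved, as noted after \eqref{test}. By \eqref{dist}, for faithful $\rho$ this means $\E\bigl[M^\dagger M/\|M\Psi\|^2\bigr]=1$, where $M$ is the total operator applied in the run. For a run of short duration $t$, the absence of a jump contributes $1-tW+o(t)$ to this mean. A jump contributes $t\,A^2\tr(W\rho)/\tr(A^2\rho)+o(t)$. Hence $W=\gamma A^2$ with $\gamma>0$.

\emph{The thresholds.} Equation \eqref{rate} gives $\tr(V_T\rho V_T^\dagger)=\exp(-\sum_j\lambda_jq_j)$ for any schedule. By \eqref{surv}, the function $J(q)=F(q)\exp(\sum_j\lambda_jq_j)$ therefore takes one value at all points $q(T;\rho)$ reached with a given schedule. Open the shutters one after another for times $t_1,\dots,t_N>0$. Since $A_j^2=1+(G_j^2-1)P_j$, we find
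\[
\sum_{i=1}^j\lambda_iq_i=\sum_{i=1}^j\gamma_it_i-\log\Bigl(1-\sum_{i=1}^j\alpha_ip_i\Bigr),
\qquad \alpha_i=1-e^{-\gamma_i(G_i^2-1)t_i}.
\]
Fix positive $p_0,\dots,p_N$. Every $q\in(0,\infty)^N$ is reached by choosing $t_1,t_2,\dots$ in turn. With these times fixed, the Jacobian of $q$ with respect to $(p_1,\dots,p_N)$ is triangular with nonzero diagonal. Varying the state thus covers a neighbourhood of $q$. So $J$ is locally constant on $(0,\infty)^N$, and its limit at the origin gives $J=1$.

Conversely, let the data have the form just found, and let $H$ be arbitrary. Then
\[
\frac{d}{dt}\|V_t\Psi\|^2=-\sum_j\kappa_j\gamma_j\|A_jV_t\Psi\|^2 .
\]
The probability of no jump is $\exp(-\sum_j\lambda_jq_j)=\|V_T\Psi\|^2$, and the density of the record $(j,t)$ is $\kappa_j\gamma_j\|A_jV_t\Psi\|^2$. The run is therefore a quantum instrument with Kraus operators $V_T$ and $\sqrt{\kappa_j\gamma_j}\,A_jV_t$, and sequences of local instruments satisfy (II).\footnote{This converse is the familiar waiting-time construction of quantum trajectories~\cite{DCM,DZR}. A competition between random variables was used to produce Born's weights by Wiener and Siegel~\cite{WS}, and threshold detectors were used by Khrennikov~\cite{Khr}. The new part of Statement 4 is the necessity.} Thus:

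\statement{4}{Under (I), sensitive threshold grains satisfy (II) if and only if there are $\lambda_j,\gamma_j>0$ and real $w_j$ such that
\[
F(q)=\prod_je^{-\lambda_jq_j},\qquad \lambda_ju_j(\rho)=\gamma_j\bigl(1+(G_j^2-1)p_j\bigr),\qquad W_j=\gamma_jA_j^2+w_j .
\]}

In particular, the choice $W_j=0$ permits signalling for all absorption rates and all threshold laws in this class. The picture of~\cite{Sam} is recovered when identical grains are exposed together, $H=0$ and $p_0=0$. The total damping then acts on the state as a scalar and drops out. Given that a jump occurs, it occurs in grain $j$ with probability
\[
\frac{1+(G^2-1)p_j}{N+G^2-1},
\]
and it leaves the weight $(1-p_j)/(1+(G^2-1)p_j)$ outside that grain. The mean remaining weight is therefore exactly $(N-1)/(N+G^2-1)$. The same number bounds the difference between each firing probability and $p_j$.

\head{6. Conclusion}

Under principles (I) and (II), a theory whose responses are continuous and not all constant has two possibilities. Either no device ever changes the reduced state of a distant system, or every device is a quantum instrument and obeys Born's rule. One arbitrarily weak collapse decides between them. If the responses may be discontinuous, a jump that cuts a tail gives the same conclusion, while jumps that preserve tails can coexist with exact tests for a vanishing amplitude. Under approximate absence of signalling, the departure from affinity along a segment is controlled by the ratio of the signal to the mean square size of the jump.

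When the record determines the jump, the state changes by a linear kernel followed by normalization, and the squared norm removed in that step is the probability density of the record. The integral wave equation and the statistics proposed in~\cite{Sam} thus follow from the same two principles.

For threshold grains these principles also fix the mechanism. The thresholds must be independent and exponential. An exposed grain must damp the wave function even while it does not fire. A grain of gain $G$ must also fire when it is empty, at exactly $G^{-2}$ times its rate when full.

\end{document}
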